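\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\pf}{\mathcal L}
\newcommand{\npf}{\hat{\mathcal L}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hb}{\mathrm H_\beta}
\newcommand{\Pres}{\mathrm P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of the thermodynamical formalism]{A Short Proof of the Thermodynamical Formalism for Meromorphic Functions of Finite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30D05, 37D35}
\keywords{Transcendental functions, thermodynamical formalism, conformal measures, Gibbs states, spectral gap}

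\begin{abstract}
Mayer and Urba\'nski proved that, for a dynamically semi-regular meromorphic function and a tame potential, the topological pressure exists and there are a unique conformal measure and a unique Gibbs state. Both measures are ergodic and live on the radial Julia set, and the density is positive, bounded and continuous.

We give a short proof of this theorem under the original hypotheses. An eigenfunction of the transfer operator is obtained from the resolvent. One contraction estimate then shows that the normalized iterates converge exponentially fast, and the conformal measure is read off from the limit. The spectral gap and exactness come with the proof. No tightness argument, covering theorem, fixed point theorem, invariant cone or quasi-compactness theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

For an expanding rational map and a H\"older potential, the Ruelle--Perron--Frobenius theorem provides a conformal measure, an invariant density and a spectral gap. Its proofs are textbook material \cite{Bo,PU}. They make constant use of the facts that the Julia set is compact and the degree is finite.

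A transcendental function has neither property. The transfer operator is an infinite series, and mass may be lost at infinity. These difficulties were first overcome for particular families, by Bara\'nski \cite{Ba} for tangent maps and by Urba\'nski and Zdunik \cite{UZ} for exponential maps. The general theory is due to Mayer and Urba\'nski \cite{MU1,MU2}, who measure derivatives in a metric $|z|^{-\tau}|dz|$ and bound the transfer operator by Nevanlinna theory. Their central result is \cite[Theorem~5.15]{MU2}, restated below as Theorem~\ref{main}. It gives the pressure, the conformal measure and the Gibbs state for every dynamically semi-regular function and every tame potential.

The proof in \cite{MU2} begins with the conformal measure, which comes from a Patterson-type construction, a tightness estimate and Prokhorov's theorem. This measure is used to bound the iterates of the operator, and Ces\`aro averages then give the density. Uniqueness and ergodicity require an estimate of the escaping set and the Besicovitch covering theorem. The spectral gap is deduced afterwards, from the theorem of Ionescu-Tulcea and Marinescu and a study of the peripheral spectrum. In their work on random dynamics \cite{MU3}, the same authors simplified this last step by adapting a contraction argument of Bowen to specially constructed invariant cones. There too the conformal measures are built beforehand by a separate argument. See the survey \cite{MU4} for later developments.

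In the present paper the measure comes last. Let $\npf$ be the transfer operator divided by its spectral radius. The resolvent gives a positive function $\psi=\npf\psi$ that vanishes at infinity. Since $\npf\one$ also vanishes at infinity, we have $\npf\one\le\frac12+\frac M2\psi$ for some $M$, and hence
\[
\npf^n\one\le M\psi+2^{-n}.
\]
This inequality is all the control at infinity that we need. It implies that an iterate of $\npf$ contracts a set of the form
\[
\{g:\ |g|\le\psi+\varepsilon,\ \ g\text{ has H\"older constant at most }A\}
\]
modulo multiples of $\psi$. So $\npf^ng$ converges exponentially fast to a multiple $\ell(g)\psi$. The functional $\ell$ is the conformal measure, and the remaining assertions take a few lines each. We obtain in this way the whole of \cite[Theorem~5.15]{MU2}, together with the spectral gap \cite[Theorem~6.5]{MU2} and exactness. We do not revisit the variational principle or the multifractal applications of \cite{MU2}.

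The ideas behind this argument have clear precedents. Finding an eigenfunction from the blow-up of the resolvent is a classical device in the theory of positive operators that goes back to \cite{KR}. Subtracting a multiple of the eigenfunction at each step is Bowen's idea \cite{Bo}, also used in \cite{MU3}. The weight $\psi+\varepsilon$ with small $\varepsilon$ is modelled on the weighted norms in Hairer and Mattingly's proof of Harris' theorem \cite{HM}. Closest in strategy are Ferr\'e, Rousset and Stoltz \cite{FRS}, who construct the eigenfunction of a Feynman--Kac kernel first and then apply \cite{HM}. Their minorization and strong Feller hypotheses fail here, because distinct points have disjoint sets of preimages. For Markov kernels such obstacles are handled by coupling methods \cite{HMS,KLS}. We use instead a single bump function lying below a H\"older function. None of these results is invoked in the proofs.

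Section~\ref{s2} contains the definitions. Section~\ref{s3} proves three basic estimates for the transfer operator from the classical theorems of Nevanlinna, Koebe, Picard and Montel. These estimates are known, in slightly different forms, from \cite{MU2,MU3}. The main theorem is stated and proved in Section~\ref{s4}, which contains the new argument.

\section{Semi-regular functions and tame potentials}\label{s2}

\subsection{Hyperbolicity and growth condition}
Let $f:\C\to\hat\C$ be a transcendental meromorphic function of finite order
\[
\rho=\limsup_{r\to\infty}\frac{\log T(r)}{\log r},
\]
where $T$ is the Ahlfors--Shimizu characteristic. Let $\J\subset\C$ be the finite part of its Julia set. We use the standard facts that $f^{-1}(\J)\subset\J$, that $f(\J)\subset\J\cup\{\infty\}$, and that repelling periodic points are dense in $\J$; see \cite{Be}. The \emph{radial Julia set} $\J_r$ is obtained by removing from $\J$ the points with $f^n(z)\to\infty$. The post-singular set $\mathcal P$ is the closure in $\C$ of the set of finite points in the forward orbits of the critical and asymptotic values. By $f^n(U)$ we mean the image of the part of $U$ on which $f^n$ is defined.

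\begin{dfn}
The function $f$ is \emph{dynamically semi-regular} if the following hold.
\begin{enumerate}
\item[(a)] $\delta:=\frac14\dist(\J,\mathcal P)>0$.
\item[(b)] There are $c_0>0$ and $\gamma>1$ such that $|(f^n)'(z)|\ge c_0\gamma^n$ whenever $z\in\J$ and $f^n(z)\in\C$.
\item[(c)] There are $\kappa>0$, $\alpha_1\in\R$ and $\alpha_2>\max\{0,-\alpha_1\}$ such that
\[
|f'(z)|\ge\kappa^{-1}(1+|z|)^{\alpha_1}(1+|f(z)|^{\alpha_2}),\qquad z\in\J\setminus f^{-1}(\infty).
\]
\end{enumerate}
\end{dfn}

We fix such a function. As in \cite{MU2}, the origin is placed in the Fatou set by a translation, so that $r_0:=\dist(0,\J)>0$.

If a simply connected domain $D\subset\C$ avoids $\mathcal P$, then $f$ maps each component of $f^{-1}(D)$ conformally onto $D$. These components avoid $\mathcal P$ as well, since $f(\mathcal P)\subset\mathcal P\cup\{\infty\}$. By induction, for $x\in\J$ and $z\in f^{-n}(x)$ there is a univalent inverse branch $f_z^{-n}$ on $D(x,4\delta)$ sending $x$ to $z$. For each $y\in D(x,4\delta)$, the map $z\mapsto f_z^{-n}(y)$ is a bijection from $f^{-n}(x)$ onto $f^{-n}(y)$. In particular all points of this disk have equally many preimages under $f$. By Picard's theorem this number is infinite. Therefore
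\begin{equation}\label{unbounded}
f^{-n}(x)\ \text{ is unbounded for all }x\in\J\text{ and }n\ge1.
\end{equation}

\subsection{Tame potentials and conformal measures}
Fix $\beta\in(0,1]$. Let $\Hb$ be the space of functions $g:\J\to\C$ for which
\[
\|g\|_\beta=\|g\|_\infty+v(g)<\infty,\qquad\text{where }\ v(g)=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^\beta}.
\]
Restricting the supremum to $|x-y|\le\delta$, as is done in \cite{MU2}, gives an equivalent norm. A function $h:\J\to\R$ is \emph{weakly $\beta$-H\"older} if there is $V\ge0$ such that
\[
|h(f_z^{-1}(x))-h(f_z^{-1}(y))|\le V|x-y|^\beta
\]
for all $w\in\J$, $z\in f^{-1}(w)$ and $x,y\in\J\cap D(w,\delta)$. Put
\[
|f'(z)|_\tau=|f'(z)|\,|z|^\tau\,|f(z)|^{-\tau}.
\]

\begin{dfn}\label{tame}
A \emph{tame potential} is a function $\phi=-t\log|f'|_\tau+h$ on $\J\setminus f^{-1}(\infty)$, where $h$ is bounded and weakly $\beta$-H\"older, $t>\rho/(\alpha_1+\alpha_2)$, and $\tau\in(0,\alpha_2)$ is chosen so that $t(\alpha_1+\tau)>\rho$.
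\end{dfn}

This is the form in which tame potentials are used in \cite[Chapter~5]{MU2}. They are first introduced there with $\tau=\alpha_2$, and we cover that form too in Section~\ref{endpoint}.

Fix a tame potential $\phi$ and write $S_n\phi=\sum_{k=0}^{n-1}\phi\circ f^k$. The \emph{transfer operator} $\pf=\pf_\phi$ and its iterates are given by
\[
\pf^ng(w)=\sum_{z\in f^{-n}(w)}e^{S_n\phi(z)}g(z),\qquad w\in\J.
\]
The operator $\pf$ is positive, and $\pf^n(g_1\cdot g_2\circ f^n)=g_2\,\pf^ng_1$. For a Borel measure $\nu$ on $\J$, define the measure $\pf^*\nu$ by $\int g\,d(\pf^*\nu)=\int\pf g\,d\nu$ for Borel functions $g\ge0$.

\begin{dfn}
Let $\Lambda>0$. A Borel probability measure $\nu$ on $\J$ is \emph{$\Lambda e^{-\phi}$-conformal} if $\pf^*\nu=\Lambda\nu$.
\end{dfn}

Equivalently, $\nu$ gives no mass to the poles and $\nu(f(E))=\int_E\Lambda e^{-\phi}d\nu$ for every Borel set $E$ on which $f$ is finite and injective. Indeed, $\pf(e^{-\phi}\one_E)=\one_{f(E)}$, countably many such sets partition $\J\setminus f^{-1}(\infty)$, and $\pf$ annihilates the indicator function of the poles.

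Throughout, $C$ denotes positive constants that depend only on $f$ and $\phi$.

\section{Nevanlinna theory, distortion and mixing}\label{s3}

\subsection{Borel sums}
Put $a=t(\alpha_2-\tau)>0$.

\begin{lem}\label{decay}
We have $\pf\one(w)\le C|w|^{-a}$ for all $w\in\J$. In particular, $\pf\one$ is bounded and vanishes at infinity.
\end{lem}

\begin{proof}
Let $u=t(\alpha_1+\tau)>\rho$. Since $|z|\ge r_0$ on $\J$, the growth condition gives $e^{\phi(z)}\le C|z|^{-u}|f(z)|^{-a}$. So it suffices to bound $\sum_{f(z)=w}|z|^{-u}$ uniformly in $w\in\J$.

Let $N(r,w)=\sum_{f(z)=w}\log^+(r/|z|)$. The first main theorem in the Ahlfors--Shimizu form \cite[Chapter~1]{Ha} gives
\[
N(r,w)\le T(r)+\log\frac1{[f(0),w]},
\]
where $[\cdot,\cdot]\le1$ is the chordal distance. The last term is bounded for $w\in\J$, because $f(0)$ lies in the Fatou set. From the identity $|z|^{-u}=u^2\int_{|z|}^\infty\log(r/|z|)\,r^{-u-1}dr$ we get
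\[
\sum_{f(z)=w}|z|^{-u}=u^2\int_{r_0}^\infty\frac{N(r,w)}{r^{u+1}}\,dr\le u^2\int_{r_0}^\infty\frac{T(r)+C}{r^{u+1}}\,dr.
\]
The last integral is finite since $u>\rho$.
\end{proof}

\subsection{Distortion and the two norm inequality}

\begin{lem}\label{twonorm}
There is $C_1\ge1$ such that, for all $n\ge0$, $g\in\Hb$ and $x,y\in\J$,
\[
|\pf^ng(x)-\pf^ng(y)|\le C_1\bigl(\pf^n\one(x)+\pf^n\one(y)\bigr)\bigl(\|g\|_\infty+\gamma^{-\beta n}v(g)\bigr)|x-y|^\beta.
\]
In particular, $\pf$ acts boundedly on $\Hb$.
\end{lem}

\begin{proof}
By Koebe's distortion theorem and expansion, there is $C_0\ge1$ such that every branch $F=f_z^{-n}$ with $f^n(z)=x\in\J$ satisfies
\begin{equation}\label{koebe}
|F(y)-z|\le C_0\gamma^{-n}|x-y|,\qquad\Bigl|\log\frac{|F'(y)|}{|F'(x)|}\Bigr|\le C_0|x-y|
\end{equation}
for $y\in D(x,\delta)$. If $|x-y|\ge\delta/C_0$, the lemma follows from $|\pf^ng|\le\|g\|_\infty\pf^n\one$.

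Suppose that $|x-y|<\delta/C_0$, and pair each $z\in f^{-n}(x)$ with $z'=F(y)$. By \eqref{koebe} applied to the branches $f^k\circ F$,
\[
|f^k(z)-f^k(z')|\le C_0\gamma^{k-n}|x-y|<\delta,\qquad 0\le k\le n.
\]
This holds on the whole disk $D(x,\delta/C_0)$, so $f^k(z')=f^{-1}_{f^k(z)}(f^{k+1}(z'))$ for $k<n$. The weak H\"older condition and a geometric series now give $|S_nh(z)-S_nh(z')|\le C|x-y|^\beta$. By the chain rule,
\[
S_n\phi(F(y))=t\log|F'(y)|+t\tau\bigl(\log|y|-\log|F(y)|\bigr)+S_nh(F(y)).
\]
The function $\log|\cdot|$ is Lipschitz on $\J$. Hence \eqref{koebe} yields $|S_n\phi(z)-S_n\phi(z')|\le C|x-y|^\beta$, and therefore
\begin{align*}
\bigl|e^{S_n\phi(z)}g(z)-e^{S_n\phi(z')}g(z')\bigr|
&\le e^{S_n\phi(z)}\bigl(C\|g\|_\infty|x-y|^\beta+v(g)|z-z'|^\beta\bigr)\\
&\le Ce^{S_n\phi(z)}\bigl(\|g\|_\infty+\gamma^{-\beta n}v(g)\bigr)|x-y|^\beta.
\end{align*}
Summing over $z$ finishes the proof.
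\end{proof}

\subsection{Mixing}

\begin{lem}\label{mixing}
Let $b\in\Hb$ be non-negative and not identically zero, and let $K\subset\J$ be compact. Then $\pf^pb\ge c\one_K$ for some $p\ge1$ and $c>0$.
\end{lem}

\begin{proof}
Take a repelling periodic point $z_0$, of period $q$, with $b(z_0)>0$. Let $U$ be a disk centred at $z_0$, so small that $b>0$ on $U\cap\J$ and $U\subset f^q(U)$. The open sets $f^{qk}(U)$ increase with $k$. We claim that they cover $\J$.

Let $w\in\J$. Suppose first that $f^j(z)=\infty$ for some $z\in U$ and $j\ge1$. Choose $i\ge1$ such that $q$ divides $i+j$. The set $f^j(U)$ is a neighbourhood of $\infty$, so it meets $f^{-i}(w)$ by \eqref{unbounded}. Thus $w\in f^{i+j}(U)$. In the remaining case all the maps $f^{qk}$ are holomorphic on $U$. They do not form a normal family, since $z_0$ is repelling. By Montel's theorem one of them takes a value in the infinite set $f^{-q}(w)$. This proves the claim.

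By compactness, $K\subset f^p(U)$ for some $p\ge1$. The continuous function $\pf^pb$ is then positive on $K$, and it is non-negative elsewhere.
\end{proof}

\section{Thermodynamical formalism}\label{s4}

The main result is the following theorem of Mayer and Urba\'nski \cite[Theorem~5.15]{MU2}.

\begin{thm}\label{main}
Let $f$ be dynamically semi-regular and let $\phi$ be a tame potential.
\begin{enumerate}
\item The limit $\Pres(\phi)=\lim_{n\to\infty}\frac1n\log\pf^n\one(w)$ exists and is the same for all $w\in\J$.
\item There is exactly one pair $(\Lambda,m_\phi)$ such that $m_\phi$ is $\Lambda e^{-\phi}$-conformal, and $\Lambda=e^{\Pres(\phi)}$. There is exactly one Gibbs state $\mu_\phi$, that is, one $f$-invariant probability measure equivalent to $m_\phi$.
\item The measures $m_\phi$ and $\mu_\phi$ are ergodic and give full mass to $\J_r$.
\item The density $\rho_\phi=d\mu_\phi/dm_\phi$ is continuous, bounded and positive at every point of $\J$.
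\end{enumerate}
\end{thm}

The same argument proves the following complement, also from \cite{MU2}.

\begin{thm}\label{gap}
The density $\rho_\phi$ belongs to $\Hb$ and satisfies $\rho_\phi(w)\le C|w|^{-a}$. There is $\xi\in(0,1)$ such that
\begin{equation}\label{conv}
\Bigl\|e^{-n\Pres(\phi)}\pf^ng-\Bigl(\int g\,dm_\phi\Bigr)\rho_\phi\Bigr\|_\beta\le C\xi^n\|g\|_\beta,\qquad g\in\Hb,\ n\ge0.
\end{equation}
Moreover, the system $(f,\mu_\phi)$ is metrically exact.
\end{thm}

\subsection{The eigenfunction and the topological pressure}
The norm of $\pf^n$ on bounded functions is $\|\pf^n\one\|_\infty$. So the limit
\[
\lambda=\lim_{n\to\infty}\|\pf^n\one\|_\infty^{1/n}
\]
exists and is finite. To see that $\lambda>0$, take a non-zero $b\in\Hb$ with $0\le b\le1$ and compact support $K$. Lemma~\ref{mixing} gives $\pf^pb\ge cb$, whence $\pf^{pk}\one\ge c^kb$ and $\lambda\ge c^{1/p}$. We put $\npf=\lambda^{-1}\pf$.

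\begin{prop}\label{eigen}
There is $\psi\in\Hb$ such that
\[
\npf\psi=\psi,\qquad 0<\psi\le\npf\one,\qquad\max\psi=1,\qquad v(\psi)\le2C_1.
\]
\end{prop}

\begin{proof}
For $s>\lambda$, let $u_s=\sum_{n\ge0}s^{-n}\pf^n\one$ and $M_s=\|u_s\|_\infty$. Then $1\le u_s\le M_s$ and
\[
\pf u_s=s(u_s-1)\le s(1-M_s^{-1})\,u_s.
\]
Iterating gives $\pf^n\one\le s^n(1-M_s^{-1})^nM_s$, so $\lambda\le s(1-M_s^{-1})$. Hence $M_s\to\infty$ as $s\downarrow\lambda$.

The functions $\psi_s=u_s/M_s$ have supremum $1$ and satisfy
\begin{equation}\label{approx}
0\le\psi_s=M_s^{-1}+s^{-1}\pf\psi_s\le M_s^{-1}+\npf\one.
\end{equation}
Apply Lemma~\ref{twonorm} to $g=\one$, multiply by $s^{-n}/M_s$ and sum over $n$. This gives $v(\psi_s)\le2C_1$. By the Arzel\`a--Ascoli theorem, $\psi_s$ converges locally uniformly to a function $\psi$ along some sequence $s\downarrow\lambda$. Since $\npf\one$ vanishes at infinity, \eqref{approx} shows that the convergence is uniform on $\J$.

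Passing to the limit, we get $\psi=\npf\psi\le\npf\one$, $\sup\psi=1$ and $v(\psi)\le2C_1$. The supremum is attained because $\psi$ vanishes at infinity. Finally, Lemma~\ref{mixing} with $b=\psi$ and $K=\{w\}$ gives $\psi(w)=\npf^p\psi(w)>0$ for every $w\in\J$.
\end{proof}

We now compare the iterates of $\npf$ with $\psi$, from above and from below.

\begin{lem}\label{compare}
\begin{enumerate}
\item[(a)] There is $M\ge1$ such that $\npf^n\one\le M\psi+2^{-n}$ for all $n\ge0$.
\item[(b)] Let $b\in\Hb$ be non-negative and not identically zero. There are $c\in(0,\frac14]$ and numbers $\eta_n\to0$ such that $\npf^nb\ge4c\psi-\eta_n$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Outside some compact set we have $\npf\one\le\frac12$, and on that set $\psi$ is bounded away from zero. So $\npf\one\le\frac12+\frac M2\psi$ for some $M\ge1$. Therefore $\npf^{n+1}\one\le\frac12\npf^n\one+\frac M2\psi$, and (a) follows by induction.

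(b) The set $K=\{\psi\ge\frac1{2M}\}$ is compact, and $\one_K\ge\psi-\frac1{2M}$. By Lemma~\ref{mixing} there are $p\ge1$ and $c\in(0,\frac14]$ such that $\npf^pb\ge8c\one_K$. Using (a), we get
\[
\npf^{p+n}b\ge8c\Bigl(\psi-\frac{M\psi+2^{-n}}{2M}\Bigr)\ge4c\psi-2^{-n}.\qedhere
\]
\end{proof}

Since $\psi\le1$, part (a) gives
\begin{equation}\label{bounds}
\psi\le\npf^n\one\le2M,\qquad n\ge0.
\end{equation}
This proves Theorem~\ref{main}(1), with $\Pres(\phi)=\log\lambda$.

\subsection{Contraction and the spectral gap}

\begin{prop}\label{contraction}
There are a linear functional $\ell$ on $\Hb$ and $\xi\in(0,1)$ such that
\[
\|\npf^ng-\ell(g)\psi\|_\beta\le C\xi^n\|g\|_\beta,\qquad g\in\Hb,\ n\ge0.
\]
\end{prop}

\begin{proof}
Put $B=4MC_1$ and $A=8B$. Then $v(\psi)\le B$, and Lemma~\ref{twonorm} with \eqref{bounds} gives
\begin{equation}\label{LY}
v(\npf^ng)\le B\bigl(\|g\|_\infty+\gamma^{-\beta n}v(g)\bigr).
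\end{equation}
Choose $w_0\in\J$ with $\psi(w_0)=1$, and let $c$ and $\eta_n$ be given by Lemma~\ref{compare}(b) for the function
\[
b(w)=\max\{0,\ 1-2A|w-w_0|^\beta\}.
\]
Put $\varepsilon=c/M$, $\theta=1-c$ and
\[
G=\{g:\J\to\R\ :\ |g|\le\psi+\varepsilon,\ \ v(g)\le A\}.
\]

\smallskip
\noindent\textbf{Claim.} \emph{There is $N\ge1$ such that, for every $g\in G$, one of the two functions $\npf^Ng\pm2c\psi$ lies in $\theta G$.}
\smallskip

Replacing $g$ by $-g$ if necessary, assume that $g(w_0)\ge0$. The function $g+\psi+\varepsilon$ is non-negative, is at least $1$ at $w_0$, and has H\"older constant at most $2A$. It therefore lies above $b$, so
\[
b-(\psi+\varepsilon)\le g\le\psi+\varepsilon.
\]
By Lemma~\ref{compare}(a) and the choice of $\varepsilon$, we have $\npf^n(\psi+\varepsilon)\le(1+c)\psi+2^{-n}$. Applying $\npf^n$ with $n$ large, we obtain
\[
(3c-1)\psi-\eta_n-2^{-n}\le\npf^ng\le(1+c)\psi+2^{-n},
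\]
and hence
\[
|\npf^ng-2c\psi|\le\theta\psi+|\eta_n|+2^{-n}.
\]
Since $\|g\|_\infty\le2$, inequality \eqref{LY} gives
\[
v(\npf^ng-2c\psi)\le B(2+\gamma^{-\beta n}A)+2cB.
\]
Take $n=N$ so large that $|\eta_N|+2^{-N}\le\theta\varepsilon$ and $\gamma^{-\beta N}A\le1$. This choice does not depend on $g$. The first bound is then at most $\theta(\psi+\varepsilon)$, and the second is at most $4B\le\theta A$. The claim is proved.

\smallskip
Let $g\in G$. Since $\npf\psi=\psi$, repeated use of the claim gives
\[
\npf^{kN}g=\ell_k\psi+\theta^kg_k,\qquad g_k\in G,\quad|\ell_{k+1}-\ell_k|=2c\theta^k.
\]
So $\ell_k$ converges to a number $\ell(g)$, and $|\ell_k-\ell(g)|\le2\theta^k$. As $G$ is bounded in $\Hb$, it follows that $\|\npf^{kN}g-\ell(g)\psi\|_\beta\le C\theta^k$. Applying $\npf^j$ for $0\le j<N$, we get $\|\npf^ng-\ell(g)\psi\|_\beta\le C\xi^n$ for all $n$, with $\xi=\theta^{1/N}$.

The set $G$ contains every real $g$ with $\|g\|_\beta\le\varepsilon$. The estimate thus extends to all of $\Hb$ by scaling and by taking real and imaginary parts. The functional $\ell(g)=\lim_n\npf^ng(w_0)$ is linear.
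\end{proof}

\subsection{Existence and uniqueness of the conformal measure}
The formula $\ell(g)=\lim_n\npf^ng(w_0)$ and \eqref{bounds} show that $\ell$ is positive and that
\[
|\ell(g)|\le2M\|g\|_\infty,\qquad\ell(\npf g)=\ell(g),\qquad\ell(\psi)=1.
\]
Let $\Hb^0$ consist of the functions in $\Hb$ that vanish at infinity. This space is uniformly dense in the space of continuous functions on $\J$ vanishing at infinity. By the Riesz representation theorem, there is a finite positive Borel measure $m$ on $\J$ that represents $\ell$ on $\Hb^0$.

By Lemmas~\ref{decay} and~\ref{twonorm}, $\npf$ maps $\Hb$ into $\Hb^0$. Hence
\[
\int\npf g\,dm=\ell(\npf g)=\ell(g)\qquad\text{for all }g\in\Hb.
\]
In other words, the finite measure $\npf^*m$ represents $\ell$ on all of $\Hb$. It agrees with $m$ on $\Hb^0$, so $\npf^*m=m$. Also $m(\J)\ge\ell(\psi)=1$. Put
\[
m_\phi=\frac{m}{m(\J)},\qquad\rho_\phi=m(\J)\,\psi.
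\]
Then $m_\phi$ is $\lambda e^{-\phi}$-conformal, $\int\rho_\phi\,dm_\phi=1$, and Proposition~\ref{contraction} becomes \eqref{conv}. By Proposition~\ref{eigen} and Lemma~\ref{decay}, $\rho_\phi\in\Hb$ and $0<\rho_\phi(w)\le C|w|^{-a}$.

Now let $\nu$ be any $\Lambda e^{-\phi}$-conformal measure. Then
\[
\Lambda\int\psi\,d\nu=\int\pf\psi\,d\nu=\lambda\int\psi\,d\nu,
\]
and $\psi>0$ forces $\Lambda=\lambda$. Consequently, for $g\in\Hb$,
\[
\int g\,d\nu=\int\npf^ng\,d\nu\longrightarrow\int g\,dm_\phi\int\rho_\phi\,d\nu.
\]
So $\nu$ is a multiple of $m_\phi$. Both are probability measures, hence $\nu=m_\phi$.

\subsection{Ergodic properties of the Gibbs state}
Put $\mu_\phi=\rho_\phi m_\phi$. This is a probability measure equivalent to $m_\phi$, and its density has the properties listed in Theorem~\ref{main}(4). It is invariant, since for every bounded Borel function $g$,
\[
\int g\circ f\,d\mu_\phi=\int\npf(\rho_\phi\cdot g\circ f)\,dm_\phi=\int g\,\npf\rho_\phi\,dm_\phi=\int g\,d\mu_\phi.
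\]
The poles form a null set, so all iterates of $f$ are defined almost everywhere.

Let $E$ be a Borel set such that, for every $n$, we have $E=f^{-n}(E_n)$ up to a null set for some Borel set $E_n$. Then $\mu_\phi(E_n)=\mu_\phi(E)$. For $g\in\Hb$, \eqref{conv} gives
\[
\int_Eg\,dm_\phi=\int_{E_n}\npf^ng\,dm_\phi\longrightarrow\mu_\phi(E)\int g\,dm_\phi.
\]
Thus $\one_E=\mu_\phi(E)$ almost everywhere, and $\mu_\phi(E)\in\{0,1\}$. This is exactness. In particular $\mu_\phi$ is ergodic, and so is the equivalent measure $m_\phi$.

By Birkhoff's theorem, for every Borel set $E$ the averages $\frac1nS_n\one_E$ converge to $\mu_\phi(E)$ almost everywhere. Integrating against any invariant probability measure $\mu\ll m_\phi$ gives $\mu(E)=\mu_\phi(E)$, so the Gibbs state is unique. Taking for $E$ a bounded set of positive measure shows that almost every orbit visits $E$ infinitely often. Hence $\mu_\phi(\J_r)=m_\phi(\J_r)=1$. Theorems~\ref{main} and~\ref{gap} are proved.\qed

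\subsection{The metric with $\tau=\alpha_2$}\label{endpoint}
Theorem~\ref{main} also holds for the potential $\Phi=-t\log|f'|_{\alpha_2}+h$, with $t$ and $h$ as in Definition~\ref{tame}. Let $\phi$ be the tame potential with the same $t$ and $h$, and put $\chi(z)=|z|^{-a}$. Then $\chi\in\Hb$ and
\[
\pf_\Phi^ng=\chi^{-1}\pf^n(\chi g).
\]
By \eqref{conv}, $\lambda^{-n}\pf_\Phi^n\one(w)$ has a positive limit for each $w\in\J$. This gives (1).

A measure $\nu$ satisfies $\pf_\Phi^*\nu=\Lambda\nu$ if and only if $\nu'=\chi^{-1}\nu$ satisfies $\pf^*\nu'=\Lambda\nu'$. If $\nu$ is such a probability measure, then $\nu'$ is finite, because Lemma~\ref{decay} gives
\[
\Lambda\nu'(\J)=\int\pf\one\,d\nu'\le C\int\chi\,d\nu'=C.
\]
So the normalization of $\chi m_\phi$ is the only conformal measure for $\Phi$, and $\Lambda=\lambda$. This measure is equivalent to $m_\phi$, so the Gibbs state is again $\mu_\phi$, and (2) and (3) follow. The density is a constant multiple of $\rho_\phi/\chi$. It is positive and continuous, and it is bounded because $\rho_\phi\le C\chi$. This gives (4).

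\end{document}
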